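\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mr}{Main result}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sQ}{{{}^*\mathbb{Q}}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Multipliers of bounded period over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from the Bombieri--Lang conjecture that a rational map of
degree $d$ is a power, Chebyshev or Latt\`es map as soon as its
multipliers of period at most $N(d,D)$ lie in a number field of degree
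at most $D$. For the members of a one-parameter family we prove such a
bound unconditionally.
\end{abstract}

\maketitle

Let $f\in\bC(z)$ be a rational map of degree $d\ge2$. The multiplier
of a cycle of period $n$ is the derivative of $f^n$ at any of its
points. For how many periods $1,2,3,\dots$ can all the multipliers of
$f$ be rational numbers, or belong to a number field $K$? They can do
so forever if $f$ is \emph{exceptional}, that is, conjugate to
$z^{\pm d}$, to plus or minus a Chebyshev polynomial, or to a Latt\`es
map: the multipliers of such a map are integers of an imaginary
quadratic field. Our aim is to bound the number of periods for all the
other maps, in terms of $d$ and $[K:\bQ]$ alone.

The subject starts with a question of Milnor \cite{Mi2}, who asked
whether the integrality just mentioned characterizes the exceptional
maps. Huguin proved this for $d=2$, using only the periods up to $5$
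\cite{H2}, and Ji and Xie proved it in every degree \cite{JX1}. Huguin
then showed that integrality is not needed: a map whose multipliers all
lie in a number field is exceptional \cite{H3}. His proof rests on the
equidistribution of periodic points and needs infinitely many periods.

Without integrality, a bound on the periods was known for some explicit
families. For example, a quadratic polynomial with rational multipliers
at the periods up to $4$ is exceptional \cite{H1}. As far as we know,
the existence of a bound was open already for rational maps of degree
$2$ and $K=\bQ$.

The maps with many rational multipliers give rational points on a tower
of covers of the parameter space, and one needs to control these covers
above every subvariety. We will show that they are eventually of general
type, and that this remains true for the quotients that appear when the
field $K$ varies. We can then apply the Bombieri--Lang conjecture in its
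weak form over $\bQ$:
\begin{itemize}
\item[(BL)] \emph{If $W$ is a smooth projective geometrically
irreducible variety over $\bQ$, of general type and of positive
dimension, then $W(\bQ)$ is not Zariski dense in $W$.}
\end{itemize}
Proofs of (BL) were announced in December 2026 by Alp\"oge and a
collaborator (see \cite[\S1.4]{Ser}) and by OpenAI \cite{OA}. We have
not checked them, so we keep (BL) as an explicit hypothesis. It is used
only once, at the end of Section~\ref{first}.

\begin{mr}
Assume {\rm(BL)}. For any $d\ge2$ and $D\ge1$ there is a constant
$N(d,D)$ with the following property. If $f\in\bC(z)$ has degree $d$,
and the multipliers of its cycles of period at most $N(d,D)$ all lie in
one number field of degree at most $D$, then $f$ is exceptional.

Furthermore, for the members of any one-parameter algebraic family
defined over a number field, the same holds without assuming {\rm(BL)},
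with a constant that depends on the family and on $D$.
\end{mr}

The use of (BL) as a source of uniform bounds goes back to Caporaso,
Harris and Mazur \cite{CHM}. For the second assertion we show that the
gonality grows in a tower of curves and then conclude as in Frey
\cite{Fr} and Xarles \cite[\S3]{Xa}. For the gonality of the curves that
parametrize periodic points, see Doyle and Poonen \cite{DP} and Ji and
Xie \cite{JX2}. Our curves record only the multipliers, and we estimate
their gonality directly.

In Section~\ref{translation} we introduce the fields generated by the
multipliers. In Section~\ref{monodromy} we use the small copies of the
Mandelbrot set to find infinitely many branch points and large
alternating groups in these fields. Section~\ref{gentype} turns this
information into varieties of general type. The two parts of the main
result are proved in Sections \ref{first} and \ref{second}, and the last
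section collects some questions.

\section{Translation to Galois covers}\label{translation}

All fields have characteristic $0$. Let $\Rat_d$ be the affine variety
over $\bQ$ of rational maps of degree $d$. Let $\Omega$ be an
algebraically closed field and $f\in\Rat_d(\Omega)$. We write
$\Lambda_n(f)\subset\Omega$ for the set of multipliers of the cycles of
period at most $n$, and $\Lambda(f)$ for the union of these sets. Put
$$P_n(f,T):=\prod_{f^n(z)=z}\bigl(T-(f^n)'(z)\bigr),$$
where the $d^n+1$ fixed points of $f^n$ in $\bP^1(\Omega)$ are counted
with multiplicity. The coefficients of $P_n$ are regular functions on
$\Rat_d$, defined over $\bQ$ \cite[\S4.5]{Si}.

The roots of $P_n(f,T)$ are powers of elements of $\Lambda_n(f)$, and
they include the multipliers of the cycles of exact period $n$. So, if a
field $F$ contains the coefficients of all the $P_j(f,T)$, then
$F(\Lambda_n(f))$ is the splitting field of $P_1\cdots P_n$ over $F$. In
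particular $F(\Lambda(f))/F$ is Galois.

For a single map we have the theorem quoted in the introduction.

\begin{thm}[Huguin \cite{H3}]\label{Huguin}
If $f\in\Rat_d(\bC)$ and $\bQ(\Lambda(f))$ is a number field, then $f$
is exceptional.
\end{thm}

The next lemma lets us ignore the field of definition of the map itself.

\begin{lem}\label{spec}
Let $f\in\Rat_d(\Omega)$. There is an $n_0$ such that any
$g\in\Rat_d(\Omega)$ with $P_n(g,T)=P_n(f,T)$ for $n\le n_0$ satisfies
these equalities for all $n$. If $k\subset\Omega$ is an algebraically
closed field containing $\Lambda(f)$, there is such a $g$ in
$\Rat_d(k)$.
\end{lem}

\begin{proof}
The equalities, taken for all $n$, cut out a closed subset of $\Rat_d$
defined over $k$. Finitely many of them suffice to define it. It has the
$\Omega$-point $f$, so it has a $k$-point.
\end{proof}

We say that a profinite group \emph{has large alternating factors} if,
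for arbitrarily large $r$, the alternating group $A_r$ is a composition
factor of one of its finite quotients. If a quotient or a closed normal
subgroup of $\Gamma$ has large alternating factors, then so does
$\Gamma$.

\section{The monodromy of the multipliers}\label{monodromy}

In this section $k$ is an algebraically closed field that can be
embedded in $\bC$, and $F=k(C)$ is the function field of a smooth
projective curve. We fix $f\in\Rat_d(F)$ and we suppose that \emph{some
multiplier of $f$ does not belong to $k$}. Let $C_n\to C$ be the Galois
cover with function field $F(\Lambda_n(f))$, and let $G_n$ be its group.

Let $S\subset C(k)$ be any finite set such that $f$ defines a morphism
$t\mapsto f_t$ from $U:=C\setminus S$ to $\Rat_d$. We denote by $I_n(S)$
the normal subgroup of $G_n$ generated by the inertia groups above the
points of $U$.

\begin{prop}\label{alt}
For every such $S$ and every $r_0$ there is an $n$ such that $I_n(S)$
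has a composition factor $A_r$ with $r\ge r_0$. Consequently
$F(\Lambda(f))/F$ is ramified at infinitely many places, and its Galois
group has large alternating factors.
\end{prop}

The groups $G_n$ and $I_n(S)$ do not change when we extend the
algebraically closed field of constants, so we take $k=\bC$ in the
proof. We first limit the possible composition factors.

\begin{lem}\label{support}
An element of an inertia group of $\overline F/F$ above a point $t\in U$
moves at most $4d-4$ of the cycles of $f$ in $\bP^1(\overline F)$.
\end{lem}

\begin{proof}
The reduction map $\bP^1(\overline F)\to\bP^1(\bC)$ is invariant under
inertia, and it sends the divisor of fixed points of $f^j$ to that of
$f_t^j$. A cycle can therefore be moved only if another cycle has the
same reduction.

Let $z_0$ be a point of period $p$ and multiplier $\rho$ for $f_t$. If
$\rho$ is not a root of unity, then $z_0$ is a simple fixed point of
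every $f_t^{pj}$, and only one periodic point of $f$ reduces to it.

Suppose that $\rho$ has finite order $s$. The multiplicity of $z_0$ as a
fixed point of $f_t^{pj}$ is $1$ if $s\nmid j$ and is $\nu s+1$ if
$s\mid j$, where $\nu\ge1$ is the number of cycles of attracting petals
attached to the orbit of $z_0$ \cite[\S10]{Mi1}. So at most $\nu s+1$
periodic points of $f$ reduce to $z_0$. A cycle that reduces to the
orbit of $z_0$ has period $pj$ for some $j$, and $j$ of its points
reduce to $z_0$. If $s\nmid j$, then $j=1$, and there is at most one
such cycle. Otherwise $j\ge s$. Hence at most $\nu+1$ cycles reduce to
the orbit of $z_0$.

The basin of each cycle of petals contains a critical point, so the sum
of the numbers $\nu$ over all parabolic cycles is at most $2d-2$. The
sum of the numbers $\nu+1$ is then at most $4d-4$.
\end{proof}

\begin{lem}\label{perm}
Let $G$ be a finite permutation group generated by elements that each
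move at most $c$ points. Every composition factor of $G$ is alternating
or has order bounded in terms of $c$.
\end{lem}

\begin{proof}
The group $G$ is a subdirect product of the groups it induces on its
orbits, so its composition factors occur among theirs. We may thus
suppose that $G$ is transitive on at least two points. Choose a system
of at least two blocks on which $G$ acts primitively. Some generator
moves a block. Hence the blocks have at most $c$ points, and the kernel
of the action on the blocks embeds in a power of $S_c$. Its composition
factors have order at most $c!$. The same generator moves at most $c$
blocks. By a theorem of Jordan \cite[\S3.3]{DM}, a primitive group with
a non-trivial element that moves at most $c$ points either contains the
alternating group or has degree bounded in terms of $c$.
\end{proof}

To produce large groups we use two known results. The first is the
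approximation statement by which McMullen proves that the Mandelbrot set
is universal.

\begin{thm}[McMullen {\cite[\S\S2--4, in particular Theorem 3.1]{Mc2}}]\label{McM}
Let $(f_t)_{t\in U}$ be a holomorphic family of rational maps over a
Riemann surface, with non-empty bifurcation locus. There is an integer
$e\ge2$ with the following property. For all $R,\varepsilon>0$ there are
an integer $q\ge1$, a non-constant holomorphic map $\xi\mapsto t(\xi)$
from the disc $|\xi|<R$ to $U$, and a local coordinate $z$ on the
sphere, varying holomorphically with $\xi$, in which
$$\bigl|f_{t(\xi)}^q(z)-(z^e+\xi)\bigr|<\varepsilon
\qquad\text{for } |z|<R,\ |\xi|<R.$$
\end{thm}

The second is due to Bousch for $e=2$, and to Lau and Schleicher and to
Morton in general.

\begin{thm}[\cite{Bo,LS,Mo}]\label{Bousch}
Let $e\ge2$ and $\ell\ge1$. The absolute Galois group of $\bC(\xi)$ acts
as the full symmetric group on the set of finite cycles of exact period
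$\ell$ of $p_\xi(z):=z^e+\xi$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{alt}]
A non-constant multiplier is a non-constant meromorphic function on some
$C_n$. On the connected preimage of $U$ it takes values of modulus less
than $1$ and values of modulus greater than $1$. So a cycle changes from
attracting to repelling, and the bifurcation locus in $U$ is not empty
\cite[\S4.1]{Mc1}. Let $e$ be given by Theorem \ref{McM}.

Let $\ell$ be a large prime. The map $p_\xi$ has $r=(e^\ell-e)/\ell$
cycles of exact period $\ell$. By Theorem \ref{Bousch}, their multipliers
in $\overline{\bC(\xi)}$ are either all equal or pairwise distinct. The
polynomial $p_\xi^\ell(0)$ has degree $e^{\ell-1}$ and a simple zero at
$\xi=0$, so it has another zero. At that parameter one cycle of period
$\ell$ is superattracting and the others are repelling. Hence the $r$
multipliers are pairwise distinct.

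Remove from $\bC$ the finitely many parameters at which two of these
multipliers agree or $p_\xi^\ell$ has a multiple fixed point. In the
complement choose finitely many loops, with a common base point, whose
monodromies generate $S_r$, and a compact neighbourhood $\Xi$ of these
loops. Take $R$ so large that $\Xi$, and the points of period $\ell$ of
$p_\xi$ for $\xi\in\Xi$, lie in the disc of radius $R-1$.

Apply Theorem \ref{McM} with this $R$ and a small $\varepsilon$. By
Rouch\'e's theorem, for $\xi\in\Xi$ each of the $r$ cycles of $p_\xi$ is
close to a unique cycle of period $\ell$ of $f_{t(\xi)}^q$, which moves
continuously with it. By Cauchy's estimates the multipliers of these $r$
cycles are still pairwise distinct on $\Xi$. They are roots of
$P_n(f_{t(\xi)},T)$ for $n:=q\ell$, and our loops permute them exactly as
they permute the cycles of $p_\xi$.

Let $\Sigma\subset U$ be the finite set of points at which two distinct
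roots of $P_1\cdots P_n$ collide. We move the loops slightly inside $\Xi$
so that their images under $\xi\mapsto t(\xi)$ avoid $\Sigma$. These
images are contractible in $U$, since they come from a disc. So their
classes in $\pi_1(U\setminus\Sigma)$ are products of conjugates of small
loops around points of $\Sigma$, and their monodromies lie in $I_n(S)$.
Thus $I_n(S)$ has a subgroup that maps onto $S_r$.

For $r\ge5$ the simple group $A_r$ is then a subquotient of a composition
factor of $I_n(S)$. On the other hand, $I_n(S)$ is a quotient of the
group of permutations of the cycles of period at most $n$ generated by
inertia above $U$. By Lemmas \ref{support} and \ref{perm}, this
composition factor is alternating, of degree at least $r$, when $\ell$ is
large. This proves the first assertion. The others follow because $S$
can be enlarged at will and $I_n(S)$ is normal in $G_n$.
\end{proof}

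\begin{cor}\label{gonality}
The gonality of $C_n$ tends to infinity with $n$.
\end{cor}

\begin{proof}
Fix $\gamma\ge1$ and put $b:=4(\gamma+1)^2$. Apply Proposition \ref{alt}
$b+1$ times, each time adding to $S$ the branch points found so far. We
obtain disjoint finite sets $T_0,\dots,T_b\subset C(k)$ such that, for
all large $n$, the inertia groups above each $T_i$ generate a subgroup of
$G_n$ of order greater than $\gamma$.

Suppose that, for such an $n$, there is a non-constant function $\phi$ of
degree at most $\gamma$ on $C_n$. The field $F(\phi)$ is the function
field of $Y=C_n/H$ for a subgroup $H\subset G_n$ of order at most
$\gamma$. Let $a$ be the degree of $Y\to C$. Castelnuovo's inequality
gives
$$g(Y)\le a\,g(C)+(a-1)(\gamma-1),$$
so the ramification divisor of $Y\to C$ has degree at most
$2a(\gamma+1)$.

Let $\tau$ generate an inertia group above a branch point of $Y\to C$.
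The conjugacy class of $\tau$ has at most $\gamma$ elements in $H$ and at
least one outside $H$. So $\tau$ moves at least $a/(\gamma+1)$ elements
of $G_n/H$, and the branch point contributes at least $a/(2\gamma+2)$ to
the ramification divisor. Hence $Y\to C$ has at most $b$ branch points,
and some $T_i$ contains none of them. All the inertia groups above this
$T_i$ lie in $H$, which contradicts $|H|\le\gamma$.
\end{proof}

\section{Varieties of general type}\label{gentype}

Let $f_1,\dots,f_s\in\Rat_d(\Omega)$ and put
$$M:=\bQ\bigl(\Lambda(f_1),\dots,\Lambda(f_s)\bigr).$$
This field has finite transcendence degree $m$ over $\bQ$, and we suppose
that $m\ge1$. Let $H$ be a finite group of automorphisms of $M$ such that
$\bQ$ is algebraically closed in the fixed field $M^H$. Algebraic
closures and composita are taken inside $\Omega$. The following theorem
is unconditional.

\begin{thm}\label{general}
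The field $M^H$ contains the function field of a smooth projective
geometrically irreducible variety over $\bQ$ of dimension $m$ and of
general type.
\end{thm}

Call a finitely generated subfield $F\subset M$ \emph{admissible} if it
contains the coefficients of all the $P_n(f_i,T)$, it is stable under
$H$, and $H$ acts faithfully on it. These coefficients lie in the field
generated by the coefficients of the $f_i$, so they generate a finitely
generated field. It follows that every finite subset of $M$ lies in an
admissible field.

If $F$ is admissible, then $M/F$ and $F/F^H$ are Galois. So is $M/F^H$,
because $F^H$ is the fixed field of the group generated by $\Gal(M/F)$
and $H$. We let $V_F$ be a smooth projective model of $F^H$ over $\bQ$.
It is geometrically irreducible of dimension $m$. We will first find a
$V_F$ that is not uniruled, and then add enough ramification to it.

\begin{lem}\label{slice}
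Let $F$ be admissible, and let $k\subset\overline M$ be an algebraically
closed field of transcendence degree $m-1$. Then $Mk/Fk$ is ramified at
infinitely many places of $Fk/k$, and its Galois group has large
alternating factors.
\end{lem}

\begin{proof}
Some $f_i$ has a multiplier outside $k$. By Lemma \ref{spec} there is a
map $g$ with the same polynomials $P_n$ as $f_i$, defined over a finite
Galois extension $E$ of $Fk$. The field $k$ is countable, so Proposition
\ref{alt} applies to $g$ over $E/k$. Hence $E(\Lambda(f_i))/E$ has the
two required properties. The first passes to $Mk/Fk$ since $E/Fk$ is
finite. The second does too, since $\Gal(E(\Lambda(f_i))/E)$ is a closed
normal subgroup of a quotient of $\Gal(Mk/Fk)$.
\end{proof}

The extension $M^H/F^H$ need not be Galois. The next lemma provides
automorphisms of some of its subextensions all the same.

\begin{lem}\label{centralizer}
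Given $c\ge1$ and $r'\ge5$, the following holds for all large $r$. If a
group $J$ of order at most $c$ acts by automorphisms on a power $A_r^j$,
$j\ge1$, then its group of fixed points contains a copy of $A_{r'}$.
\end{lem}

\begin{proof}
The group $J$ permutes the simple factors. The stabilizer $J_1$ of the
first factor maps to $\Aut(A_r)=S_r$, and so acts on $\{1,\dots,r\}$.
There are at least $r/c$ orbits, which fall into at most $2^c$
isomorphism classes of $J_1$-sets. If $r\ge c\,2^cr'$, then $r'$ of the
orbits are isomorphic. Permuting them gives a copy of $A_{r'}$ in the
first factor, fixed pointwise by $J_1$. The map
$x\mapsto\prod_{h\in J/J_1}h(x)$ embeds it in the fixed points of $J$.
\end{proof}

We combine this with the uniform Jordan property. It was proved by
Prokhorov and Shramov assuming the boundedness of Fano varieties, which
was then established by Birkar.

\begin{thm}[{\cite[Theorem 1.8]{PS}, \cite{Bi}}]\label{Jordan}
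Let $X$ be a rationally connected variety over an algebraically closed
field of characteristic $0$. Every finite group of birational
automorphisms of $X$ has a normal abelian subgroup whose index is bounded
in terms of $\dim X$ alone.
\end{thm}

\begin{lem}\label{uniruled}
There is an admissible field $F$ such that $V_F$ is not geometrically
uniruled.
\end{lem}

\begin{proof}
For $F$ admissible, consider the maximal rationally connected fibration
of $V_F$ over $\overline\bQ$ \cite[IV.5]{Ko}. The function field of its
base is a subfield of $F^H\overline\bQ$; let $k_F$ be its algebraic
closure. Then $F^Hk_F$ is the function field of a rationally connected
variety over $k_F$. The fibration is functorial for dominant maps, so
$F\subset F'$ implies $k_F\subset k_{F'}$. Choose $F$ such that $k:=k_F$
has maximal transcendence degree. Then $k_{F'}=k$ for every admissible
$F'\supset F$. Any finitely generated extension of $k$ inside $M^Hk$ is
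contained in some $F'^Hk$, and is therefore the function field of a
rationally connected variety over $k$.

Suppose that $V_F$ is geometrically uniruled, so that $k$ has
transcendence degree less than $m$. Adjoin elements of $F^H$ to $k$ until
the transcendence degree is $m-1$, and let $k'$ be the algebraic closure
of the resulting field. The extension $Fk'/F^Hk$ is Galois. So
restriction identifies $\Gal(Mk'/Fk')$ with a closed normal subgroup of
$$\Gamma:=\Gal(Mk/F^Hk).$$
By Lemma \ref{slice}, $\Gamma$ has large alternating factors. Taking a
chief series, we find for arbitrarily large $r$ a finite Galois
subextension $E/F^Hk$ of $Mk$ whose group has a normal subgroup $A_r^j$
with $j\ge1$.

Let $J$ be the image of $\Gal(Mk/M^Hk)$ in $\Gal(E/F^Hk)$. Its order is at
most $|H|$, and its fixed field is $E^J=E\cap M^Hk$. Given $r'\ge5$, take
$r$ so large that Lemma \ref{centralizer} gives a subgroup
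$A_{r'}\subset A_r^j$ commuting with $J$. This subgroup acts on $E^J$ by
$k$-automorphisms. The kernel of the action is $A_{r'}\cap J$, which is
central in $A_{r'}$ and hence trivial. But $E^J$ is the function field of
a rationally connected variety of dimension at most $m$. For large $r'$
this contradicts Theorem \ref{Jordan}.
\end{proof}

Fix $F$ as in Lemma \ref{uniruled} and write $V:=V_F$. Let $\mathcal B$ be
the set of prime divisors of $V$, over $\bQ$, whose valuations are
ramified in $M$ and unramified in $F$.

\begin{lem}\label{big}
There are $B_1,\dots,B_l\in\mathcal B$ whose sum is a big divisor.
\end{lem}

\begin{proof}
The group $\Pic(V)$ is finitely generated, by the theorems of
Mordell--Weil and N\'eron--Severi. Choose $B_1,\dots,B_l\in\mathcal B$
whose classes generate the same subgroup as all of $\mathcal B$. For any
other $B\in\mathcal B$ there is a function $u_B\in F^H$ whose divisor is
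$B$ plus an integral combination of the $B_i$. The poles of these
functions lie on $B_1+\dots+B_l$. So it is enough to show that $m$ of
them are algebraically independent.

If this is false, all the $u_B$ are algebraic over a subfield
$k_0=\bQ(t_2,\dots,t_m)$ of $F^H$ of transcendence degree $m-1$. By Lemma
\ref{slice}, applied to $\overline{k_0}$, infinitely many places of the
function field in one variable $F^H/k_0$ are ramified in $M$. Only
finitely many are ramified in $F$. Moreover, all but finitely many places
of $F^H/k_0$ come from prime divisors of $V$. Indeed, on the open subset
of $V$ where $(t_2,\dots,t_m)$ is a morphism, its generic fibre is a
regular curve over $k_0$ with function field $F^H$.

Hence there is a $B\in\mathcal B$, different from the $B_i$, whose
valuation is trivial on $k_0$. It must vanish on $u_B$, which is algebraic
over $k_0$. This is absurd, since $u_B$ has a simple zero along $B$.
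\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose a finite Galois extension $F'/F^H$, with $F\subset F'\subset M$, in
which $B_1,\dots,B_l$ are ramified. The field $F'$ is admissible. Every
inertia group above a $B_i$ in $\Gal(F'/F^H)$ is non-trivial and lies in
$\Gal(F'/F)$, which meets $H$ trivially. So $F'/F'^H$ is unramified above
$B_i$, and therefore \emph{every} extension of the valuation of $B_i$ to
$F'^H$ is ramified.

Let $W$ be a smooth projective model of $F'^H$ with a morphism
$\pi\colon W\to V$, and write
$$K_W=\pi^*K_V+R_\pi .$$
The ramification divisor $R_\pi$ is effective and contains every prime
divisor along which $\pi$ is not \'etale. A component of $\pi^*B_i$ is
either contracted by $\pi$, or dominates $B_i$ and is ramified over it. In
both cases it occurs in $R_\pi$. Hence
$R_\pi\ge\delta\,\pi^*(B_1+\dots+B_l)$ for some rational $\delta>0$, and
$R_\pi$ is big. Since $V$ is not geometrically uniruled, $K_V$ is
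pseudo-effective \cite[Corollary 0.3]{BDPP}. So $K_W$ is big.
\end{proof}

\section{Proof of the main theorem, first part}\label{first}

Suppose that $N(d,D)$ does not exist. Then for every $n$ there are a
non-exceptional map $f_n\in\Rat_d(\bC)$ and a number field
$K_n\subset\bC$ of degree at most $D$ with $\Lambda_n(f_n)\subset K_n$.

We pass to a limit by means of an ultraproduct, as Robinson and Roquette
do for points on curves \cite{RR}. Fix a non-principal ultrafilter on the
positive integers; ``almost all $n$'' refers to it. Let $\sQ$ and
$\Omega$ be the ultrapowers of $\bQ$ and $\bC$, and let $K\subset\Omega$
be the ultraproduct of the $K_n$. By \L o\'s's theorem, $\Omega$ is
algebraically closed, $\bQ$ is algebraically closed in $\sQ$, and
$[K:\sQ]\le D$. The sequence $(f_n)$ defines a map $f\in\Rat_d(\Omega)$.
The polynomial $P_j(f_n,T)$ splits in $K_n$ for all $n\ge j$, so
$P_j(f,T)$ splits in $K$. Thus
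$$\Lambda(f)\subset K.$$

Suppose first that all the multipliers of $f$ are algebraic over $\bQ$.
They lie in $K_0:=K\cap\overline\bQ$. Each element of $K_0$ belongs to
$K_n$ for almost all $n$, and so has degree at most $D$. Hence $K_0$ is a
number field. Let $n_0$ be given by Lemma \ref{spec}. For almost all $n$
we have $P_j(f_n,T)=P_j(f,T)$ for $j\le n_0$, and then for all $j$. For
such an $n$ all the multipliers of $f_n$ lie in $K_0$. By Theorem
\ref{Huguin} the map $f_n$ is exceptional, contrary to its choice.

So $f$ has a transcendental multiplier. Let $L\subset\Omega$ be the Galois
closure of $K/\sQ$. Extend each $\sigma\in\Gal(L/\sQ)$ to an automorphism
of $\Omega$, and let $f^\sigma$ be the corresponding conjugate of $f$. We
have $\Lambda(f^\sigma)=\sigma(\Lambda(f))$. Hence the field $M\subset L$
generated over $\bQ$ by the multipliers of these finitely many maps is
stable under $\Gal(L/\sQ)$. Let $H$ be the finite group induced on $M$.
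Then
$$M^H=M\cap\sQ,$$
and $\bQ$ is algebraically closed in this field.

By Theorem \ref{general} there is a variety $W$ over $\bQ$, of general
type and of positive dimension, whose function field embeds in $\sQ$.
Every non-empty affine open subset of $W$ then has a point over $\sQ$,
and hence a point over $\bQ$ by \L o\'s's theorem. So $W(\bQ)$ is Zariski
dense, which contradicts (BL). \qed

\begin{rem}
The multipliers of one map generate a field of transcendence degree at
most $2d-2$, and $K$ has at most $D$ conjugates over $\sQ$. So the
existence of $N(d,D)$ needs (BL) only in dimension at most $D(2d-2)$.
\end{rem}

\section{Proof of the main theorem, second part: one-parameter
families}\label{second}

Let $U$ be a geometrically irreducible curve over a number field
$K_0\subset\bC$, and let $t\mapsto f_t$ be a morphism $U\to\Rat_d$
defined over $K_0$. Put
$$Z_n:=\bigl\{t\in U(\bC) : f_t \text{ is not exceptional and }
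[\bQ(\Lambda_n(f_t)):\bQ]\le D\bigr\}.$$
We have to show that some $Z_n$ is empty. These sets decrease with $n$,
and their intersection is empty by Theorem \ref{Huguin}. If all the
polynomials $P_n(f_t,T)$ are independent of $t$, then each $Z_n$ is either
empty or the set of all non-exceptional parameters, and we are done.

In the remaining case it is enough to show that some $Z_n$ is finite. In
place of (BL) we use the following consequence of Faltings' theorem on
subvarieties of abelian varieties.

\begin{thm}[Frey \cite{Fr}]\label{Frey}
A smooth projective geometrically irreducible curve over a number field,
of geometric gonality greater than $2\delta$, has only finitely many
points of degree at most $\delta$.
\end{thm}

Some coefficient $u$ of some $P_{n_0}(f_t,T)$ is a non-constant function
on $U$. Let $a$ be its degree. Let $n\ge n_0$ and $t\in Z_n$. Since $u(t)$
belongs to $\bQ(\Lambda_n(f_t))$, the point $t$ is algebraic and
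\begin{equation}\label{degree}
[K_0(t,\Lambda_n(f_t)):K_0]\le aD .
\end{equation}

The family has a non-constant multiplier, so Section \ref{monodromy}
applies with $k=\overline\bQ$. By Corollary \ref{gonality} we can fix
$n\ge n_0$ such that $C_n$ has gonality greater than $2aD$. The projection
to $U$ and the multipliers of period at most $n$ together map $C_n$
birationally onto a curve in the product of $U$ with an affine space.
Choose a number field $K_1\supset K_0$ over which $C_n$ and this map are
defined. By \eqref{degree}, for all but finitely many $t\in Z_n$ the
points of $C_n$ above $t$ have degree at most $aD$ over $K_1$. Theorem
\ref{Frey} now shows that $Z_n$ is finite. \qed

\section{Some generalizations and questions}

Our proof gives no value for $N(d,D)$, since it proceeds by contradiction
and uses Theorem \ref{Huguin}. The dependence on $D$ cannot be removed.
The map $z^d+1$ is not exceptional, and its multipliers of period at most
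$n$ generate a field of degree at most $\prod_{j\le n}(d^j+1)!$. Hence
$N(d,D)\ge c_d\log\log D$ for large $D$, with $c_d>0$. It would be
interesting to know whether this is the true order of growth, and whether
$N(d,1)$ can be chosen independently of $d$.

The arguments of Sections \ref{monodromy} and \ref{gentype} do not use the
full strength of the hypothesis that $K_n$ has bounded degree until the
group $H$ is required to be finite. One can ask what happens if each
multiplier of period at most $N$ is only assumed to have degree at most
$D$, with no condition on the field they generate together. The group $H$
may then be infinite, and both Lemma \ref{uniruled} and the proof of
Theorem \ref{general} would need a new argument. We expect that a bound
depending only on $d$ and $D$ still exists, but we have not proved it.

\begin{thebibliography}{BDPP}

\bibitem[Bi]{Bi} C. Birkar, \emph{Singularities of linear systems and
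boundedness of Fano varieties}, Ann. of Math. 193 (2021), 347--405.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and
T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler
manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom.
22 (2013), 201--248.

\bibitem[Bo]{Bo} T. Bousch, \emph{Sur quelques probl\`emes de dynamique
holomorphe}, thesis, Universit\'e de Paris-Sud, 1992.

\bibitem[CHM]{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity
of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem[DM]{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups},
Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[DP]{DP} J. R. Doyle and B. Poonen, \emph{Gonality of dynatomic
curves and strong uniform boundedness of preperiodic points}, Compos.
Math. 156 (2020), 733--743.

\bibitem[Fr]{Fr} G. Frey, \emph{Curves with infinitely many points of
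fixed degree}, Israel J. Math. 85 (1994), 79--83.

\bibitem[H1]{H1} V. Huguin, \emph{Unicritical polynomial maps with
rational multipliers}, Conform. Geom. Dyn. 25 (2021), 79--87.

\bibitem[H2]{H2} V. Huguin, \emph{Quadratic rational maps with integer
multipliers}, Math. Z. 302 (2022), 949--969.

\bibitem[H3]{H3} V. Huguin, \emph{Rational maps with rational
multipliers}, J. \'Ec. polytech. Math. 10 (2023), 591--599.

\bibitem[JX1]{JX1} Z. Ji and J. Xie, \emph{Homoclinic orbits, multiplier
spectrum and rigidity theorems in complex dynamics}, Forum Math. Pi 11
(2023), e11.

\bibitem[JX2]{JX2} Z. Ji and J. Xie, \emph{Genus and gonality of small
curves, dynamical uniform boundedness, and bifurcation},
arXiv:2607.12561.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[LS]{LS} E. Lau and D. Schleicher, \emph{Internal addresses in
the Mandelbrot set and irreducibility of polynomials}, Stony Brook IMS
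preprint 1994/19.

\bibitem[Mc1]{Mc1} C. T. McMullen, \emph{Complex dynamics and
renormalization}, Annals of Mathematics Studies 135, Princeton University
Press, 1994.

\bibitem[Mc2]{Mc2} C. T. McMullen, \emph{The Mandelbrot set is
universal}, in: The Mandelbrot set, theme and variations, London Math.
Soc. Lecture Note Ser. 274, Cambridge University Press, 2000, 1--17.

\bibitem[Mi1]{Mi1} J. Milnor, \emph{Dynamics in one complex variable},
third edition, Annals of Mathematics Studies 160, Princeton University
Press, 2006.

\bibitem[Mi2]{Mi2} J. Milnor, \emph{On Latt\`es maps}, in: Dynamics on
the Riemann sphere, European Mathematical Society, 2006, 9--43.

\bibitem[Mo]{Mo} P. Morton, \emph{Galois groups of periodic points},
J. Algebra 201 (1998), 401--428.

\bibitem[OA]{OA} OpenAI, \emph{Vojta's conjecture and strong
Bombieri--Lang}, preprint, 11 December 2026.

\bibitem[PS]{PS} Yu. Prokhorov and C. Shramov, \emph{Jordan property for
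Cremona groups}, Amer. J. Math. 138 (2016), 403--418.

\bibitem[RR]{RR} A. Robinson and P. Roquette, \emph{On the finiteness
theorem of Siegel and Mahler concerning Diophantine equations},
J. Number Theory 7 (1975), 121--176.

\bibitem[Ser]{Ser} \emph{On Serre's uniformity question and the
Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem[Si]{Si} J. H. Silverman, \emph{The arithmetic of dynamical
systems}, Graduate Texts in Mathematics 241, Springer, 2007.

\bibitem[Xa]{Xa} X. Xarles, \emph{Squares in arithmetic progression over
number fields}, J. Number Theory 132 (2012), 379--389.

\end{thebibliography}

\end{document}
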